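\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand{\gf}{{\mathbb{F}}}
\newcommand{\gb}{{\overline{\mathbb{F}}}}
\newcommand{\cS}{{\mathcal{S}}}
\newcommand{\cT}{{\mathcal{T}}}
\newcommand{\cO}{{\mathcal{O}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}
\title{The Exceptional APN Conjecture\\ in Degree $2^a+2^b$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $a>b\ge 0$ be integers. Aubry, McGuire and Rodier conjectured that a polynomial which is almost perfect nonlinear (APN) over infinitely many binary fields is equivalent to a Gold or Kasami--Welch function. In this paper, by studying the curves attached to a four-variable equation system, we prove the conjecture for every polynomial of degree $2^a+2^b$, with no condition on $a$, $b$ or the coefficients. For large $n$, such a polynomial is APN over $\gf_{2^n}$ only if it is extended-affine equivalent to $x^{2^{a-b}+1}$. In particular, the conjecture holds for all quadratic polynomials. The main new ingredient is a bound on the Boolean degree of the Galois orbits in a binary orthogonal space.
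\end{abstract}

\section{Introduction}
Let $f$ be a polynomial over the finite field $\gf_{2^n}$. For $u,v\in\gf_{2^n}$ put
\[\delta_f(u,v)=|\{x\in\gf_{2^n}\mid f(x+u)+f(x)=v\}|.\]
One calls $f$ \emph{almost perfect nonlinear} (APN) over $\gf_{2^n}$ if $\delta_f(u,v)\le 2$ whenever $u\ne0$. A polynomial is \emph{additive} if its exponents are powers of $2$, \emph{affine} if it is additive up to a constant, and \emph{quadratic} if its exponents have binary weight at most two. Composing $f$ on both sides with affine permutations and adding an affine map gives an \emph{extended-affine (EA) equivalent} function. EA-equivalence preserves the APN property and is a special case of CCZ-equivalence, that is, affine equivalence of graphs.

\begin{definition}
A polynomial over a finite field of characteristic two is \emph{exceptional APN} if it is APN over infinitely many extensions of that field.
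\end{definition}

APN functions offer the best resistance to differential cryptanalysis \cite{Nyberg}, and they give binary codes of minimum distance five. The Gold functions $x^{2^k+1}$ and the Kasami--Welch functions $x^{4^k-2^k+1}$ are APN over $\gf_{2^n}$ when $\gcd(k,n)=1$, so they are exceptional. Many other families are known, most of them quadratic, but their degrees grow with $n$. Aubry, McGuire and Rodier \cite{AMR} conjectured that, up to CCZ-equivalence, the Gold and Kasami--Welch functions are the only exceptional APN polynomials.

Hernando and McGuire \cite{HM} proved the conjecture for monomials, and Byrne and McGuire \cite{BM} studied quadratic binomials. Most later work examines the section at infinity of a surface attached to $f$. Table \ref{tab} collects some of the results, and further references can be found in \cite{AJD26}. When the degree is $2^b(2^k+1)$, the section at infinity is a union of lines of multiplicities $2^b$ and $2^b-1$, which says little about the surface for large $b$. These degrees also contain many exceptional APN polynomials, obtained by composing Gold functions with additive permutations. The earlier results closest to ours are the following.

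\begin{theorem}\label{known}
Let $f$ be an exceptional APN polynomial of degree $d=2^b(2^k+1)$.

\noindent (i) \cite{AJD25} If $b=0$, then the conjecture holds for $f$.

\noindent (ii) \cite{Rodier,C20} If $d=12$ or $20$, then $f$ is CCZ-equivalent to a Gold function.

\noindent (iii) \cite{AHI} If $b\ge2$ and $\gcd(b,k)\le2$, then the coefficient of $x^{d-1}$ in $f$ is zero.
\end{theorem}

In this paper we settle all of these degrees, without using Theorem \ref{known}. We show that, for $n$ large in terms of $d$, every APN polynomial of degree $d=2^b(2^k+1)$ over $\gf_{2^n}$ has the form
\[L_1\big(L_2(x)^{2^k+1}\big)+L_3(x),\]
where $L_1,L_2$ are additive permutation polynomials and $L_3$ is affine. This covers every quadratic polynomial.

Our proof shares a counting identity with the method by which Yan et al.\ \cite{Yan} found the differential spectrum of $x^{p^n-3}$. Following \cite{HRS}, they express the second moment of the spectrum as the number of solutions to a four-variable equation system, and they then reduce this number to a point count on an auxiliary curve. We use the same system for an unknown polynomial. Its degenerations force $f$ to be quadratic. The number of solutions is then a point count on a plane curve, and the APN property says that this curve has exactly one nontrivial component defined over $\gf_{2^n}$. We show that only the Gold functions meet this requirement.

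Section \ref{sec2} collects some tools. Section \ref{sec3} studies the equation system and proves that $f$ is quadratic. The classification is completed in Section \ref{sec4}, and Section \ref{sec5} contains final remarks.

\begin{table}[t]
\caption{Some cases in which the exceptional APN conjecture is proved}\label{tab}
\centering
\begin{tabular}{|c||c|c|}
\hline
Degree $d$ & Condition & Ref.\\ \hline
any & $f$ is a monomial & \cite{HM}\\ \hline
odd & $d$ is not a Gold or Kasami--Welch exponent & \cite{AMR}\\ \hline
$2e$, $e$ odd & $f$ has a term of odd degree & \cite{AMR}\\ \hline
$4e$, $e>3$ & the curve attached to $x^e$ is absolutely irreducible & \cite{C4e}\\ \hline
$2^k+1$ & none & \cite{AJD25}\\ \hline
$12$, $20$ & none & \cite{Rodier}, \cite{C20}\\ \hline
$2^b(2^k+1)$ & $b\ge2$, $\gcd(b,k)\le2$, $x^{d-1}$ occurs in $f$ & \cite{AHI}\\ \hline
$2^b(2^k+1)$ & none & this paper\\ \hline
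\end{tabular}
\end{table}

\section{Some facts on Galois groups and Newton polygons}\label{sec2}
Throughout the paper
\[d=2^a+2^b,\qquad k=a-b\ge1,\qquad Q=2^k,\qquad \gf=\gf_{2^n},\]
and $n$ exceeds a constant depending only on $d$. Let $\sigma$ be the map $c\mapsto c^{2^n}$ on the algebraic closure $\gb$, and put $\wp(z)=z^2+z$. We allow exponents whose denominators are powers of $2$. This is harmless, since squaring is bijective on $\gf$ and on algebraically closed fields. A polynomial in two variables is \emph{biadditive} if it is additive in each of them.

Let $\Omega$ be an algebraic closure of the rational function field in one variable over $\gb$. For $y\in\Omega\setminus\gb$ put $G_y=\mathrm{Aut}(\Omega/\gb(y))$. Let $\sigma G_y$ be the coset of automorphisms that fix $y$ and act as $\sigma$ on $\gb$. When these act on a finite set, we identify them with their finite images. For $P\in\gf[x,y]$, the $G_y$-orbits on the roots of $P(\cdot,y)$ correspond to the absolutely irreducible components of $P=0$ on which $y$ is not constant. We call an orbit \emph{stable} if its component is defined over $\gf$. This happens if and only if some element of $\sigma G_y$ fixes a point of the orbit.

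We apply the following standard facts only to polynomials of degree bounded in terms of $d$.

\begin{lemma}\cite{LW,FJ}\label{LW}
(i) (Lang--Weil) If an affine hypersurface of dimension $m$ over $\gf$ has exactly $c$ absolutely irreducible components defined over $\gf$, then it has $(c+O(2^{-n/2}))2^{mn}$ points over $\gf$.

(ii) (Chebotarev) For every $g\in\sigma G_y$ there is $y_0\in\gf^*$ such that the number of roots of $P(\cdot,y_0)$ in $\gf$ equals the number of roots of $P(\cdot,y)$ fixed by $g$.
\end{lemma}

Absolute values on $\Omega$ are taken to be nontrivial. The extensions of an absolute value of $\gb(y)$ are conjugate under $G_y$. Hence $\sigma G_y$ contains an isometry when $|y|\ne1$. We write $z'\approx z$ if $|z'-z|<|z|$. An automorphism $p$ of $\Omega/\gb$ is \emph{wild} if $pz\approx z$ for all $z\ne0$. The wild elements of $G_y$ form the wild inertia group, whose finite quotients are $2$-groups.

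\begin{lemma}\label{wild}
Let $|x|\ne0,1$ and $x'\approx x$. Then $px=x'$ for some wild automorphism $p$. Suppose also that $P$ is biadditive, that $P(x,y)=P(x',y)=0$, and that $y$ is a nonzero root of $P(x,\cdot)$ of least absolute value. Then $py=y$.
\end{lemma}
\begin{proof}
Fix compatible roots $x^{1/e}$ for odd $e$, and send each of them to the $e$-th root of $x'$ which is $\approx x^{1/e}$. This defines an isometry, which extends to an isometric automorphism $p$ of $\Omega$. Every $z\ne0$ satisfies $z\approx cx^t$ for some $c\in\gb$ and $t\in\mathbb{Q}$, so $p$ is wild. Finally, $y+p^{-1}y$ is a root of $P(x,\cdot)$ smaller than $y$, so it is zero.
\end{proof}

\begin{lemma}\label{coset}
Let $K$ be the space of roots of an additive polynomial over $\gf(y)$, and assume that no element of $\sigma G_y$ fixes a nonzero vector of $K$. If a subspace $K_1$ satisfies $x+K_1\subset G_yx$ for all $x\in K\setminus K_1$, then $K_1$ is $G_y$-invariant.
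\end{lemma}
\begin{proof}
Let $g\in\sigma G_y$. If $x\notin K_1$ and $(g+1)x\in K_1$, then $G_yx$ is stable, which is excluded. As $g+1$ is bijective, we get $(g+1)^{-1}K_1=K_1$, so $gK_1=K_1$. Every element of $G_y$ is a quotient of two such $g$.
\end{proof}

A biadditive $P$ over $\gf$ is \emph{nonsingular} if it has no zero in $(\gf^*)^2$. By Lemma \ref{LW}, its space of roots then satisfies the assumption of Lemma \ref{coset}. The Newton polygon of $P$ is the convex hull of its pairs of exponents.

\begin{lemma}\label{edge}
Let $P(x,y)$ be biadditive and nonsingular, and let $L(y)$ be the coefficient of the largest power of $x$.

(i) If the smallest $y$-exponent of $P$ occurs in $L$, then $P(x,y_0)$ is the zero polynomial for every root $y_0$ of $L$.

(ii) Suppose that an edge of the Newton polygon has outer normal $(u,v)$ with $u>0$ and joins the smallest $y$-exponent to the largest one. Suppose also that the coefficient of the largest power of $y$ is a monomial. Then every $x$-exponent of $P$ lies between those of the endpoints of this edge.
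\end{lemma}
\begin{proof}
We may assume that the smallest exponent of each variable is $1$. Let $K$ be the space of roots of $P(\cdot,y)$.

(i) The root $y_0$ of $L$ is simple. If $P(x,y_0)$ has degree $D\ge1$, then $|K|-D$ roots have valuation $-1/(|K|-D)$ at $y_0$, so they lie in one orbit. This orbit contains more than half of $K\setminus\{0\}$. It is therefore stable, a contradiction.

(ii) If $v=0$, then $L$ is separable of degree $\deg_yP$. The coefficients of the other powers of $x$ have smaller degree and, by (i), vanish at all roots of $L$. So they are zero.

Let $v\ne0$. For any absolute value with $|x|>1$, all nonzero roots of $P(x,\cdot)$ have absolute value $|x|^{v/u}$. Fix an absolute value for which $\log|y|$ has the sign of $v$, and put $K_1=\{x\in K\mid |x|\le1\}$. Lemma \ref{wild} gives $x+K_1\subset G_yx$ for $x\notin K_1$, so $K_1$ is invariant by Lemma \ref{coset}. A nonconstant $x\in K_1$ would have a pole. That pole lies over the chosen place of $\gb(y)$, so some conjugate of $x$ would lie outside $K_1$. Thus every $x\in K_1$ is constant, and then $x=0$ by the assumption on the monomial coefficient. Hence all nonzero roots have absolute value $|y|^{u/v}$, which is the assertion.
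\end{proof}

\begin{example}
In (ii) the polygon need not be a segment. If $c\in\gf$ is not a cube, then
\[cx^4y+c^{-1}xy^4+x^2y^2+xy=xy\prod_{\gamma^3=c}(1+\gamma x+\gamma^{-1}y)\]
is nonsingular.
\end{example}

\section{The solutions to an equation system}\label{sec3}
From now on $f=\sum c_Nx^N$ is APN over $\gf$ and has degree $d$. We may assume that $f$ is monic and has no affine terms. Let $M$ be the number of solutions in $\gf^4$ of
\begin{equation}\label{system}
\left\{\begin{array}{l}
x_1+x_2+x_3+x_4=0,\\
f(x_1)+f(x_2)+f(x_3)+f(x_4)=0.
\end{array}\right.
\end{equation}
Then
\begin{equation}\label{moment}
M=\sum_{u,v\in\gf}\delta_f(u,v)^2=3\cdot2^{2n}-2^{n+1}.
\end{equation}
The solutions correspond to the zeros of
\[\Phi(x,y,z)=f(z+x+y)+f(z+x)+f(z+y)+f(z).\]
By (\ref{moment}) and Lemma \ref{LW},
\begin{equation}\label{star}
\mbox{the only absolutely irreducible factors of $\Phi$ over $\gf$ are $x$, $y$ and $x+y$.}
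\end{equation}
In this section we deduce that $f$ is quadratic. The first lemma passes to leading forms, whatever their multiplicities. It uses the orbit counting familiar from exceptional covers \cite{FGS}.

\begin{lemma}\label{special}
Give $x,y,z$ rational weights $w_x,w_y,w_z$ with $w_x\ge w_y$, and let $\overline\Phi$ be the sum of the terms of $\Phi$ of largest weight. Let $x_0,z_0\in\gf$ be such that $\overline\Phi(x_0,y,z_0)$ is a nonzero polynomial. Then it has at most two roots in $\gf$. If $w_x>w_y$, its only root in $\gf$ is $0$.
\end{lemma}
\begin{proof}
Scale the weights to be integers and let $w$ be the weight of $\overline\Phi$. The polynomial $P=t^w\Phi(t^{-w_x}x,t^{-w_y}y,t^{-w_z}z)$ equals $\overline\Phi$ at $t=0$. Put $\cO=\gf[[t,x-x_0,z-z_0,T]]$, and let $y_1,\dots,y_\mu$ be the roots in question. By Weierstrass preparation, $P-T$ has coprime monic factors $W_i\in\cO[y]$ with
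\[\cO[y]/(W_i)\cong\gf[[t,x-x_0,y-y_i,z-z_0]].\]
This ring remains a domain after any finite extension of $\gf$. So each $W_i$ is irreducible over the compositum of $\gb$ and the fraction field of $\cO$. An automorphism over $\cO$ inducing $\sigma$ therefore fixes, on average, one root of each $W_i$. Hence some such automorphism $g$ fixes at least $\mu$ roots of $P-T$, all integral over $\cO$.

Let $Y_1\ne Y_2$ be two of them. Then
\[\big(t^{-w_x}x,\ t^{-w_y}(Y_1+Y_2),\ t^{-w_z}z+t^{-w_y}Y_1\big)\]
is a zero of $\Phi$ fixed by $g$. Its first and third coordinates are algebraically independent, because $t,x,z,Y_1$ are. So it lies on a unique component, and this component is defined over $\gf$. By (\ref{star}), $Y_1+Y_2=t^{w_y-w_x}x$. This gives $\mu\le2$. If $w_x>w_y$, the right side is not integral over $\cO$, so $\mu\le1$.
\end{proof}

The next lemma is a special case of \cite{AJD25}. We include a short proof.

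\begin{lemma}\label{gold}
If $f$ is quadratic and $b=0$, then $f=x^{Q+1}$.
\end{lemma}
\begin{proof}
Suppose that the second term of $f$ is $cx^{2^i+2^j}$ with $c\ne0$ and $i<j<k$. Put $\gamma=Q+1-2^i-2^j$ and $\ell=\gcd(j-i,k)$. The polynomial $\Phi/y$ does not involve $z$ and is monic in $x$. Its roots are the Laurent series
\[\lambda y+\theta(\lambda)y^{1-\gamma}+\cdots,\qquad \lambda\in\gf_Q,\quad\theta(\lambda)=c(\lambda^{2^i}+\lambda^{2^j}).\]
Its absolutely irreducible factors therefore partition $\gf_Q$ into sets $X$, which are permuted by $\sigma$. In the factor belonging to $X$, the form of degree $|X|-\gamma$ divided by the leading form equals $\sum_{\lambda\in X}\theta(\lambda)/(x+\lambda)$ at $y=1$. This quotient is $O(x^{-\gamma})$ at infinity, so
\begin{equation}\label{power}
\sum_{\lambda\in X}\theta(\lambda)\lambda^e=0\qquad(0\le e\le Q-1-2^i-2^j).
\end{equation}
The function $\theta$ vanishes exactly on $\gf_{2^\ell}$. Put $X^\circ=X\setminus\gf_{2^\ell}$. By (\ref{star}), no nonempty $X^\circ$ is preserved by $\sigma$. By (\ref{power}) and the Vandermonde determinant, a nonempty $X^\circ$ has at least $\gamma$ elements.

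Let $p_e=\sum_{\lambda\in X^\circ}\lambda^e$, and regard $e$ as a string of $k$ bits. By (\ref{power}), interchanging bits $i$ and $j$ preserves $p_e$, while a cyclic shift squares it. So $p_e$ is preserved by every permutation of the bit positions which respects their classes modulo $\ell$.

If $\ell=1$, then all $p_e$ lie in $\gf_2$. Each $X^\circ$ is then closed under squaring, a contradiction. If $\ell>1$, then $\gamma>3Q/8$, so at most two sets $X^\circ$ are nonempty. Take $e=2^\ell-1$. Interchanging bits $0$ and $\ell$ turns $e$ into $2e$, so $p_e\in\gf_2$. The sum of $\lambda^e$ over $\gf_Q\setminus\gf_{2^\ell}$ is $1$. Hence exactly one $X^\circ$ has $p_e=1$, and $\sigma$ preserves it, again a contradiction.
\end{proof}

Now suppose that $f$ is not quadratic. Write each exponent of $f$ as $N=2^i+2^j+e$, where $i<j$ are the positions of its two lowest nonzero bits. Either $e=0$, and we call $N$ quadratic, or $e\ge2^{j+1}$. Give $x,y,z$ the weights $\alpha,\beta,1$ with $\beta\le\alpha\le1$. By Lucas' theorem, the largest weight of a term of $\Phi$ arising from $N$ is
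\[w_N=\alpha2^j+\beta2^i+e.\]
Consider the points of the region $\beta\le\alpha\le1$ at which some nonquadratic exponent maximizes $w_N$. They form a finite union of closed rational polyhedra, which contains $(\epsilon,\epsilon)$ for small $\epsilon>0$. In this set choose $\alpha$ as large as possible, and then $\beta$ as large as possible. Thus $\alpha>0$. At this point let $\tau=\max w_N$ and $\cS=\{N\mid w_N=\tau\}$. The following hold.
\begin{itemize}
\item[(S1)] $\cS$ contains a nonquadratic exponent.
\item[(S2)] Let $(u,v)$ point from $(\alpha,\beta)$ into the region, with $u>0$ or $(u,v)=(0,1)$. Then every $N\in\cS$ maximizing $u2^j+v2^i$ is quadratic.
\item[(S3)] If $\beta>0$, then $\cS$ contains no quadratic exponent other than $d$.
\end{itemize}
Here (S2) follows from the choice of $(\alpha,\beta)$. For (S3), a quadratic $N<d$ has either $j=a$ and $i<b$, or $w_N<\alpha2^a$.

\begin{lemma}\label{alpha}
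With the notation above, $\alpha<1$.
\end{lemma}
\begin{proof}
Suppose that $\alpha=1$. Then $\beta<1$ by (S1), and
\[\overline\Phi=\sum_{N\in\cS}c_Ny^{2^i}\big((x+z)^{E_N}+z^{E_N}\big),\qquad E_N=N-2^i=\tau-\beta2^i.\]
The elements of $\cS$ have distinct $i$. Let $i_0$ and $i_1$ be the least and the greatest. By (S2), the exponent $E_N$ belonging to $i_1$ is a power $2^{j_1}$, and so $\beta\ne0$ by (S1). For $i<i_1$, the integer $E_N-2^{j_1}=\beta(2^{i_1}-2^i)$ has absolute value less than $2^{j_1}$. Hence $E_N$ has $2$-adic valuation $v_2(\beta)+i<j_1$.

Divide all the $E_N$ by their common power of $2$, and index the resulting exponents $e_t$ and their coefficients $\gamma_t$ by $t=i-i_0$. Put $u=i_1-i_0$ and $e_u=2^m$. Only $e_0$ is odd, so the nonzero roots of $\psi(w)=\sum\gamma_tw^{e_t}$ are simple. Lemma \ref{special} gives
\begin{equation}\label{nonzero}
\sum_t\gamma_t(w^{e_t}+z^{e_t})y^{2^t}\ne0\qquad(y\in\gf^*,\ w,z\in\gf,\ w\ne z).
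\end{equation}
In particular, the diagonal is the only component of $\psi(w)=\psi(z)$ defined over $\gf$.

{\it Case 1: $\beta>0$.} Then $0$ is a root of $\psi$ of multiplicity $2^m>\frac12\deg\psi$. Let $z_0$ be a nonzero root. The curve $\psi(w)=\psi(z)$ is smooth at $(0,z_0)$, and the component through this point meets the line $z=z_0$ with multiplicity $2^m$. It is thus the only component of degree greater than $\frac12\deg\psi$. So it is defined over $\gf$, a contradiction.

{\it Case 2: $\beta<0$ and $e_0>1$.} The geometric monodromy group of $\psi$ has degree $2^m$. Inertia over $0$ supplies a cycle of odd length $e_0$ which fixes all other points. Every block of size greater than one has even size. The cycle cannot move such a block, for its support would then be a union of blocks. So each such block meeting the support contains it. Consequently there is a unique minimal system of blocks of size greater than one, possibly with a single block. The stabilizer of a block is primitive on it and contains a cycle with a fixed point in it. By Jordan's theorem \cite[Theorem 13.1]{Wielandt}, a primitive group containing such a cycle is doubly transitive. The ordered pairs of distinct points in a common minimal block therefore form one orbit. It is stable by uniqueness, a contradiction.

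{\it Case 3: $\beta<0$ and $e_0=1$.} Here $e_t=1+\ell(2^t-1)$ with $\ell=(2^m-1)/(2^u-1)$. By (S1), $\ell\ne1$ and some index $0<t<u$ occurs. Let $t^*$ be the largest one. The denominator of $\ell$ is $(2^u-1)/(2^{\gcd(u,m)}-1)$, which exceeds $2^{u/2}$ unless $u\mid m$. It also divides $2^{\gcd(t^*,u)}-1<2^{u/2}$. Thus $u\mid m$, $m\ge2u$ and $\ell=1+2^u+\cdots+2^{m-u}$.

Put $w=1+x$, $z=1$ and $Y=xy$. The sum in (\ref{nonzero}) becomes $P(x,Y)=\sum\gamma_t(\epsilon_t(x)Y)^{2^t}$, where
\[\epsilon_0=1,\qquad\epsilon_u=x^{2^{m-u}-1},\qquad\epsilon_t=1+x^{2^{u-t}-1}+\mbox{higher terms}\quad(0<t<u).\]
Let $K$ be the space of roots of $P(x,\cdot)$. Take $|x|<1$ and put $K_1=\{Y\in K\mid|Y|\le1\}$, which has dimension $t^*$. Let $D=2^{u-t^*}$ and $\kappa=(2^{m-u}-1)/(D-1)>1$. Every $Y\in K\setminus K_1$ has $|Y|=|x|^{-D\kappa}$. Fix such a $Y$, and consider $P(x+\eta,Y+\xi)$ for
\[|\xi|\le1,\qquad|\eta|\le|x|^{D\kappa-D+2}.\]
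In $P(x+\eta,Y)-P(x,Y)$, the terms with $t<t^*$ have absolute value less than $1$. So does the term with $t=u$, which is at most $|x|^{2^u(D-1)(\kappa-1)}$. With $\eta_1=x^{D-2}Y\eta$, the reduction of $P(x+\eta,Y+\xi)$ is therefore
\[\sum_{t<u}\gamma_t\xi^{2^t}+\gamma_{t^*}\eta_1^{2^{t^*}}.\]
This is irreducible since $\gamma_0\ne0$. By Gauss's lemma, only one irreducible factor of $P$ has zeros in this polydisc, so $Y+K_1\subset G_xY$. By (\ref{nonzero}) and Lemma \ref{coset}, $K_1$ is invariant, so its elements have no poles over $x=0$. They have none over the other finite places, as $\epsilon_u$ is a monomial. Over $x=\infty$ every nonzero root has $|Y|=|x|^{1-\ell}<1$. A nonzero element of $K_1$ thus has a zero but no pole, which is impossible.
\end{proof}

\begin{theorem}\label{quadratic}
For $n$ large in terms of $d$, every APN polynomial of degree $d=2^a+2^b$ over $\gf$ is quadratic.
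\end{theorem}
\begin{proof}
Suppose not, and keep the notation above, so that $0<\alpha<1$.

First let $\beta=\alpha$. By Lemma \ref{special} with $z_0=1$, the polynomial $\sum_{N\in\cS}c_Nx^{2^i+2^j}$ is APN, provided that $\overline\Phi(x_0,y,1)\ne0$ for $x_0\ne0$. Apply (S2) to $(1,-v)$ with $v$ large. Together with (S3), it shows that $d\in\cS$ and that $i\ge b$ throughout $\cS$. In particular, the coefficient of $y^{2^a}$ in $\overline\Phi$ is $x^{2^b}$, so the proviso holds. Our polynomial is then the $2^b$-th power of a quadratic APN polynomial of degree $Q+1$ with at least two terms. This contradicts Lemma \ref{gold}.

So $\beta<\alpha$, and
\[P(x,y)=\overline\Phi(x,y,1)=\sum_{N\in\cS}c_Nx^{2^j}y^{2^i}.\]
We label its terms by $(j,i)$. The quadratic terms satisfy $\alpha2^j+\beta2^i=\tau$, and the others satisfy $\alpha2^j+\beta2^i<\tau$. By (S2), there is a single term $T_1=(j_1,i_1)$ with greatest $i$, and it is quadratic. By Lemma \ref{special}, $P$ is nonsingular. So are its adjoints with respect to the trace form,
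\[P'(x,s)=\sum(c_Nsx^{2^j})^{2^{-i}},\qquad P''(y,s)=\sum(c_Nsy^{2^i})^{2^{-j}}.\]
Among the terms with least $i$, let $T_0=(j_0,i_0)$ have the greatest $j$. It is quadratic by (S2). We have $i_0<i_1$ by (S1), and then $\beta\le0$ by (S3).

The edge $T_0T_1$ of $P$ has outer normal $(\alpha,\beta)$. Lemma \ref{edge}(ii) gives $j_0\le j\le j_1$ for all terms. Hence $T_0$ is the only term with $i=i_0$, and $\beta\ne0$ by (S1). Since
\[\alpha2^{j-i}-\tau2^{-i}=-\beta-e2^{-i},\]
$T_0T_1$ is also an edge of $P'$, with outer normal $(\alpha,-\tau)$. By Lemma \ref{edge}(ii), each $j-i$ lies between $j_0-i_0$ and $j_1-i_1$, and $\tau\ne0$ by (S1).

{\it Case 1: $\tau>0$.} In $P''$, the term $T_1$ has the largest $y$-exponent and the smallest $s$-exponent, and the reverse holds for $T_0$. Every term satisfies
\[|\beta|2^{i-j}+\tau2^{-j}=\alpha+e2^{-j}\ge\alpha,\]
with equality at $T_0$ and $T_1$. So $T_0$ is the only term with the smallest $y$-exponent, and $T_1$ is the only one with the smallest $s$-exponent. Moreover, no term can have both exponents at most half of the largest ones. A nonquadratic term therefore shares its $y$-exponent with $T_1$ or its $s$-exponent with $T_0$. In the first case, the coefficient of the largest power of $y$ has a nonzero root $s_0$. By Lemma \ref{edge}(i), the monomial $T_0$ vanishes at $s=s_0$, which is absurd. The second case is symmetric.

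{\it Case 2: $\tau<0$.} Rescale the exponents of $x$ and $s$ in $P'$ by powers of $2$, so that $T_1$ and $T_0$ become $x^{Q_1}s$ and $xs^{Q_2}$ up to constants. Give $x$ and $s$ the weights $1/(Q_1-1)$ and $1/(Q_2-1)$. Any other term $x^Xs^Y$ contributes to the polynomial $P_1=P'/(xs)$ a term of weight $u+v$, where
\[u=\frac{X-1}{Q_1-1}<\frac12,\qquad v=\frac{Y-1}{Q_2-1}<\frac12.\]
It lies off the edge, so it is nonquadratic. Then $e\ge2^{j+1}>2\alpha2^j$, which says that $(3X,Y)$ lies below the line $T_0T_1$. Hence $3u+v<1$, and so $u+v<2/3$.

We now use the degree-gap argument of \cite{AMR,AJD26}. The leading form of $P_1$ is squarefree of weight $1$. Let $P_1=AB$, with leading forms $A_0,B_0$. If the first forms $A_1,B_1$ that are not both zero had weight at most $1/3$ below the leading ones, then $A_0B_1=A_1B_0$. This is impossible, as $A_0$ and $B_0$ are coprime. So every nonhomogeneous factor has weight greater than $1/3$, and $P_1$ has at most two nonhomogeneous irreducible factors.

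Let $K$ be the space of roots of $P'(\cdot,s)$, and let $K'$ be the subspace of constant multiples of $s^{(Q_2-1)/(Q_1-1)}$. It is preserved by $\sigma G_s$, and it is proper by (S1). The group $G_s$ has at most two orbits on the nonzero vectors of $K/K'$. They cannot be interchanged, since their total size is odd. So some element of $\sigma G_s$ has eigenvalue $1$ on $K/K'$, and hence on $K$. This contradicts the nonsingularity of $P'$.
\end{proof}

\section{The APN polynomials of degree $2^a+2^b$}\label{sec4}
By Theorem \ref{quadratic}, we can write
\[f=\sum_{i<j}c_{ij}x^{2^i+2^j}=\sum_{t=1}^rC_t(x^{2^t+1}),\]
where the $C_t$ are additive, $C_r\ne0$ and $c_{ba}=1$. Clearly $k\le r\le a$. Our plan is to remove the additive factors of $f$, and then to prove first that $r=k$ and next that $b=0$.

\subsection{Some basic properties of quadratic polynomials}
Put $c_{ji}=c_{ij}$ and $c_{ii}=0$. Then $\Phi$ equals $B(x,y)=\sum_{i,j}c_{ij}x^{2^i}y^{2^j}$. Let $C_t^*(s)=\sum_i(c_{i,i+t}s)^{2^{-i}}$ be the adjoint of $C_t$. The adjoint of $B(\cdot,y)$ is
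\[E(s,y)=\sum_{i,j}(c_{ij}sy^{2^j})^{2^{-i}}=\sum_{t=1}^r\Big(C_t^*(s)y^{2^t}+(C_t^*(s)y)^{2^{-t}}\Big).\]
A linear map of $\gf$ and its adjoint have kernels of equal size. So $M$ is $2^n$ times the number of zeros of $E$ in $\gf^2$, and (\ref{moment}) becomes
\begin{equation}\label{count}
|\{(s,y)\in(\gf^*)^2\mid E(s,y)=0\}|=2^n-1.
\end{equation}

Additive polynomials over $\gf$ form a left and right Euclidean ring under composition. If the $C_t$ have a common left divisor $L$ of degree greater than one, then $f=L\circ f_1$. If $B(\cdot,y_0)$ is the zero polynomial for some $y_0\in\gb^*$, let $L\in\gf[x]$ be the monic separable additive polynomial whose roots are $0$ and all such $y_0$. Then $B(x,y)=B_1(L(x),L(y))$ with $B_1$ alternating, so $f=f_1\circ L$ up to affine terms. Here $L$ permutes $\gf$, because $f$ is APN. In both cases $f_1$ is a quadratic APN polynomial of smaller degree with the same $k$.

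We call $f$ \emph{reduced} if neither step applies, and we assume this until Theorem \ref{main}. Then $\sum C_t\circ D_t$ is the identity for some additive $D_t$. Taking derivatives and adjoints, we find that $c_{0j}\ne0$ for some $j$, and that
\begin{equation}\label{reduced}
\mbox{the $C_t^*$ have no common root in $\gb^*$.}
\end{equation}
In this section $j_0$ denotes the largest $j$ with $c_{0j}\ne0$. Thus $1\le j_0\le r$.

We use the pairing of Poonen \cite{Poonen} between the kernels of adjoint additive polynomials. Put
\[h(s,x,y)=\sum_{i,j}\sum_{l=1}^{i}(c_{ij}sx^{2^i}y^{2^j})^{2^{-l}},\qquad\mbox{so that}\qquad\wp(h)=sB(x,y)+xE(s,y).\]
For $y\notin\gb$, let $K$ and $K^*$ be the spaces of roots of $B(\cdot,y)$ and $E(\cdot,y)$. Both have dimension $a$, and $h$ is an equivariant pairing $K^*\times K\to\gf_2$. It is perfect, because for $0\ne s\in K^*$ the polynomial $h(s,\cdot,y)$ has degree $2^{a-1}$.

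For $s\notin\gb$, let $V$ be the space of roots of $E(s,\cdot)$, which has dimension $2r$. As in \cite{GV}, it carries a quadratic form over $\gf_2$, namely $q(y)=h(s,y,y)$. Its polar form is $\langle x,y\rangle=h(s,x,y)+h(s,y,x)$. Both are preserved by $G_s$ and $\sigma G_s$. For $y\in V$ we have
\begin{equation}\label{polar}
\wp(\langle x,y\rangle)=yE(s,x)
\end{equation}
identically in $x$. If $y\ne0$, then $\langle\cdot,y\rangle$ therefore has at most $2^{2r-1}$ roots, so the form is nondegenerate.

Finally, put $\|B\|(X,Y)=\max\{X^{2^i}Y^{2^j}\mid c_{ij}\ne0\}$. From the definitions,
\begin{equation}\label{small}
|s|\cdot\|B\|(|x|,|y|)<1\quad\Longrightarrow\quad|h(s,x,y)|<1.
\end{equation}

\subsection{The general setup}
In this subsection $|y|>1$. The Newton polygon of $B(\cdot,y)$ shows that $|x|\le|y|$ on $K$. The residue of $x/y$ maps $K$ onto $\gf_Q$, with a kernel $K^<$ of dimension $b$. We fix an additive section $\lambda\mapsto x_\lambda$ of this map. Similarly, the residue of $sy^d$ maps
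\[S=\{s\in K^*\mid|s|\le|y|^{-d}\}\]
isomorphically onto $\gf_Q$. By (\ref{small}), $S$ is the annihilator of $K^<$.

\begin{lemma}\label{basic}
(i) No isometry in $\sigma G_y$ has eigenvalue $1$ on $K^<$ or on $K^*/S$.

(ii) $\gcd(k,n)=1$.

(iii) $G_s$ has exactly one stable orbit on $V\setminus\{0\}$, and $q$ takes the value $k\bmod2$ on it.
\end{lemma}
\begin{proof}
By (\ref{star}), an element of $\sigma G_y$ fixes only $0$ and $y$ in $K$. This gives (i), and shows that its fixed space in $K^*$ has dimension one. An isometry in $\sigma G_y$ acts on $S\cong\gf_Q$ as $\sigma$, which gives (ii). By (\ref{count}), the curve $E=0$ has exactly one component over $\gf$ besides the axes. It contains the point $(s,y)$ with $sy^d\approx1$. At this point $a+b$ terms of $h(s,y,y)$ are $\approx1$, and the others are smaller. This proves (iii).
\end{proof}

The next lemma shows that, near a point with $|y|>1$, the components of $E=0$ are separated by at most $k$ quadratic functions. Let $E(s,y)=0$ with $s\ne0$. Suppose that $R,R'\in|\Omega^*|$ satisfy
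\begin{equation}\label{radii}
R\le R'\le|y|,\qquad R<|y|,\qquad|s|\cdot\|B\|(R',R)\le1,
\end{equation}
and that either $R'>1$, or $R'=1$ and $r=k$. Let $\cT$ be the Tate algebra of power series in $\eta^{2^{-a}}$, over the completion of $\Omega$, which converge for $|\eta|\le R$. It is a principal ideal domain \cite{BGR}. Define
\[g_\lambda=(x_\lambda+\lambda\eta)E(s,\eta),\qquad\Lambda=\{\lambda\in\gf_Q\mid g_\lambda\in\wp(\cT)\},\qquad V_R=\{v\in V\mid|v|\le R\}.\]
For $\lambda\in\Lambda$, let $U_\lambda\in\cT$ satisfy $\wp(U_\lambda)=g_\lambda$ and $U_\lambda(0)=0$. It is additive in $\lambda$ and maps $V_R$ to $\gf_2$. Squaring preserves the binary weight of an exponent, so all exponents of $U_\lambda$ have weight at most two. Hence $U_\lambda$ is a Boolean function of degree at most two on $V_R$.

\begin{lemma}\label{disc}
(i) For $v\in V_R$, the component of $E=0$ through $(s,y+v)$ depends only on the values $U_\lambda(v)$, $\lambda\in\Lambda$.

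(ii) If $c\in S$ and $h(c,x_\lambda,y)=0$ for all $\lambda\in\Lambda$, then $(s+c,y)$ and $(s,y)$ lie on the same component.
\end{lemma}
\begin{proof}
Put $\Delta=R'^{-2^b}|y|^{-2^a}$. Our assumptions give
\begin{equation}\label{dominant}
\Delta R'^{2^i}|y|^{2^j}\le1\qquad\mbox{whenever }c_{ij}\ne0,
\end{equation}
with equality for $(i,j)=(b,a)$ and strict inequality unless $\{i,j\}=\{a,b\}$. Consider
\[E(s+\delta,y+\eta)=E(\delta,y+\eta)+E(s,\eta)\]
on the polydisc $|\delta|\le\Delta$, $|\eta|\le R$. By (\ref{radii}) and (\ref{dominant}), all terms have norm at most $1/R'$. The term in $\delta^{2^{-b}}$ attains this bound, its coefficient is a unit of $\cT$, and the higher powers of $\delta$ have smaller norm. By Weierstrass preparation, the algebra $\cO$ of the zero locus is free of rank $Q$ over $\cT$. Its fibre at $\eta=0$ is $S$.

The function
\[\epsilon_\lambda=\delta B(x_\lambda+\lambda\eta,y+\eta)=\delta\big(B(x_\lambda,\eta)+B(\lambda\eta,y)+B(\lambda\eta,\eta)\big)\]
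has norm less than $1$. Indeed, by (\ref{dominant}) and $R<|y|$, the only terms which could have norm $1$ add up to $\delta(x_\lambda+\lambda y)^{2^a}\eta^{2^b}$, and $|x_\lambda+\lambda y|<|y|$. Thus
\[u_\lambda=h(\delta,x_\lambda+\lambda\eta,y+\eta)+\sum_{l\ge0}\epsilon_\lambda^{2^l}\]
lies in $\cO$, is additive in $\lambda$, and satisfies $\wp(u_\lambda)=g_\lambda$.

Extend a basis of $\Lambda$ to a basis $\lambda_1,\dots,\lambda_k$ of $\gf_Q$. We obtain a homomorphism
\[\cO'=\cT[u_1,\dots,u_k]/(\wp(u_i)-g_{\lambda_i})\longrightarrow\cO\]
of free $\cT$-algebras of rank $Q$. On the fibre $\eta=0$ we have $u_\lambda=h(\delta,x_\lambda,y)$. The pairing is perfect, so the homomorphism is bijective on this fibre, and hence on the generic fibre. As $\cO'$ is \'etale over $\cT$, it is integrally closed, and therefore $\cO'=\cO$.

By Artin--Schreier theory, $\cO'$ is a product of domains, indexed by the values in $\gf_2$ of the functions $u_\lambda+U_\lambda$ for $\lambda\in\Lambda$. In each of these domains some irreducible factor of $E$ vanishes. Evaluating at $(\delta,\eta)=(0,v)$ and $(c,0)$ gives (i) and (ii).
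\end{proof}

When $s$ is large as well, $\Lambda$ can be computed exactly. We write $V^{\le1}$ and $V^{<1}$ for the subspaces of $V$ defined by $|v|\le1$ and $|v|<1$.

\begin{lemma}\label{long}
Let $|s|>1$ and $y\in V$ with $|y|>1$, and put $m=r-j_0$. Then $m\ge1$, and $V/V^{\le1}$ is represented by $y_0=0$ and elements $y_\lambda\approx\lambda y$, $\lambda\in\gf_{2^m}^*$. Take $R'=|y|$ and define $R<1$ by $|s|\cdot\|B\|(|y|,R)=1$. Then
\[V_R=(V^{\le1})^\perp,\qquad\Lambda=\gf_Q\cap\gf_{2^m},\qquad U_\lambda(v)=\langle v,y_\lambda\rangle\quad(v\in V_R,\ \lambda\in\Lambda).\]
\end{lemma}
\begin{proof}
The exponents of $(y,s)$ in $E$ are the points $(2^{j-i},2^{-i})$. If $j_0=r$, the term $sy^{2^r}$ would dominate, so $m\ge1$. Let $i_1$ be the least $i$ with $c_{i,i+r}\ne0$. Every point is bounded coordinatewise by $(2^{j_0},1)$, by $(2^r,2^{-i_1})$, or by $(2^{r-1},1/2)$. The last of these lies strictly below the segment joining the first two. So exactly those two terms dominate in $E(s,y)$, which gives the description of $V/V^{\le1}$.

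By the symmetry of the $c_{ij}$, the function $yE(s,\eta)$ has norm $1$ on $|\eta|\le R$, and its reduction is a binomial with exponents $2^{-j_0}$ and $2^{-r}$. Hence $\dim V_R=m$, and $V_R=(V^{\le1})^\perp$ by (\ref{small}). By (\ref{polar}), this binomial lies in the image of $\wp$. Its multiple by $\lambda$ does so only if $\lambda^{2^{j_0}}=\lambda^{2^r}$. Since $g_\lambda+\lambda yE(s,\eta)$ has norm less than $1$, we get $\Lambda\subset\gf_{2^m}$. Conversely, if $\lambda\in\gf_Q\cap\gf_{2^m}$, then $g_\lambda+\wp(\langle\eta,y_\lambda\rangle)$ has norm less than $1$. So $\lambda\in\Lambda$, and $U_\lambda+\langle\eta,y_\lambda\rangle$ has norm less than $1$.
\end{proof}

\subsection{The value of $r$}
Fix an absolute value with $|s|<1$, and put
\[R_0=|s|^{-1/d},\qquad W=\{y\in V\mid|y|<R_0\}.\]
At $|y|=R_0$ the dominant terms of $E(s,y)$ have $y$-exponents $2^k$ and $2^{-k}$. So $\dim W=r-k$ and $\dim V_{R_0}=r+k$. By (\ref{small}), $q$ vanishes on $W$ and $W^\perp=V_{R_0}$. We shall prove that $W=0$.

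\begin{lemma}\label{noZ}
$W$ contains no nonzero $G_s$-invariant subspace.
\end{lemma}
\begin{proof}
Let $Z$ be the largest invariant subspace of $W$. Then $Z\subset Z^\perp$, and $Z$ is preserved by $\sigma G_s$, because this coset contains an isometry. We show that the elements of $Z$ have no poles. They are then constants $y_0$ with $E(s,y_0)=0$, so $B(\cdot,y_0)$ is the zero polynomial, and $y_0=0$ as $f$ is reduced. Since $Z$ is invariant, it suffices to consider one absolute value over each place of $\gb(s)$.

Put $t=s^{2^{r-a}}$. Then $\widetilde E=E^{2^r}$ lies in $\gf[t,y]$ and is separable in $y$. Its derivative with respect to $t$ is a monic polynomial $A(y)\in\gf[y]$ of degree $2^{r-k}=|W|$.

{\it Case 1: the place $s=0$.} The reduction of $\widetilde E/t$ is $A$. So exactly $|W|$ roots have $|y|\le1$, and these are the elements of $W$.

{\it Case 2: a place $s=s_0\in\gb^*$.} Scale $\prod_{z\in Z}(y-z)\in\gb(t)[y]$ to a polynomial $H$ which is primitive over the local ring of this place. Then $\widetilde E=J\circ H$, where $J$ is additive and, by Gauss's lemma, has integral coefficients. Let $J_0$ be the linear coefficient of $J$. Differentiating with respect to $t$ gives
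\[A=\dot J\circ H+J_0\dot H.\]
As $\deg H\le\deg A$, we have $\deg(\dot J\circ H)\le\deg A$. If $|J_0|<1$, then $A$ is the reduction of $\dot J\circ H$. The degree of $H$ therefore does not drop on reduction, and $Z\subset V^{\le1}$.

If $|J_0|=1$, then $J$ is injective on the open unit disc, so $V^{<1}\subset Z$. By (\ref{reduced}), there is a largest $r_0$ with $C_{r_0}^*(s_0)\ne0$. Then $\dim V^{<1}=r-r_0$ and $\dim V^{\le1}=r+r_0$. By (\ref{small}),
\[Z\subset Z^\perp\subset(V^{<1})^\perp=V^{\le1}.\]

{\it Case 3: the place $s=\infty$.} Suppose that $y\in Z$ has $|y|>1$, and use the notation of Lemma \ref{long}. If $v\in V_R$ is orthogonal to $y_\lambda$ for all $\lambda\in\Lambda$, then $y+v\in G_sy$ by Lemma \ref{disc}(i), and so $v\in Z$. Taking orthogonal complements, we get
\[Z\subset Z^\perp\subset V^{\le1}+\{y_\lambda\mid\lambda\in\Lambda\}.\]
An isometry $g\in\sigma G_s$ therefore satisfies $gy\approx\lambda y$ for some $\lambda\in\Lambda^*$. Since $\gcd(k,n)=1$, there is $\nu\in\Lambda^*$ with $\sigma(\nu)\lambda=\nu$. Then $gy_\nu\approx y_\nu$. By Lemma \ref{wild}, there is a wild $p$ such that $pg$ fixes $y_\nu$. The isometry $pg\in\sigma G_{y_\nu}$ satisfies $pgs\approx s$, and $|s|>1$. So it has eigenvalue $1$ on the space $K^*/S$ belonging to $y_\nu$. This contradicts Lemma \ref{basic}(i).
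\end{proof}

Let $\Pi$ be the group of wild elements of $G_s$ for our absolute value with $|s|<1$. If $y\in W^\perp\setminus W$, then $s$ is a nonzero root of $E(\cdot,y)$ of least absolute value. So Lemma \ref{wild} gives
\begin{equation}\label{wildorbit}
y+W\subset\Pi y\qquad(y\in W^\perp\setminus W).
\end{equation}
The proof of the next lemma rests on the fact behind the Chevalley--Warning theorem: a Boolean function sums to zero over any affine space whose dimension exceeds its degree.

\begin{lemma}\label{fusion}
The set $W\setminus\{0\}$ lies in a single $G_s$-orbit.
\end{lemma}
\begin{proof}
Let $X$ be the orbit of a nonzero $w\in W$. For $1\le l<\dim W$ consider the invariant tensor
\[T_l=\sum_{y\in X}y^{\otimes l}\in V^{\otimes l}.\]
By Lemma \ref{disc}(i) with $R=R'=R_0$, the indicator function of $X$ has degree at most $2k$ on every coset of $W^\perp$ other than $W^\perp$ itself. Since $l+2k<\dim W^\perp$, these cosets contribute nothing to $T_l$. By (\ref{wildorbit}), $X\cap(W^\perp\setminus W)$ is a union of cosets of $W$, which contribute nothing either. Hence
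\[T_l=\sum_{y\in X\cap W}y^{\otimes l}\in W^{\otimes l}.\]
The smallest subspace $Z$ with $T_l\in Z^{\otimes l}$ is invariant and lies in $W$. By Lemma \ref{noZ}, $T_l=0$.

Thus every Boolean function on $W$ which has degree less than $\dim W$ and vanishes at $0$ sums to zero over $X\cap W$. For $w'\in W\setminus\{0,w\}$, the indicator function of $\{w,w'\}$ is such a function. Therefore $w'\in X$.
\end{proof}

\begin{theorem}\label{rk}
If $f$ is reduced, then $r=k$.
\end{theorem}
\begin{proof}
Suppose that $W\ne0$. An isometry in $\sigma G_s$ preserves $W$, so the orbit in Lemma \ref{fusion} is stable. Since $q$ vanishes on $W$, Lemma \ref{basic} shows that $k$ is even and $n$ is odd. For $s_0\in\gf^*$, the roots of $E(s_0,\cdot)$ in $\gf$ form the radical of the alternating form $\mathrm{Tr}(s_0B(x,y))$. This radical is nonzero as $n$ is odd, so it has dimension one by (\ref{count}). By Lemma \ref{LW}(ii),
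\begin{equation}\label{one}
\mbox{every element of $\sigma G_s$ has a fixed space of dimension one in $V$.}
\end{equation}

We claim that $W$ is the only $\Pi$-invariant subspace of its dimension. Let $W'$ be such a subspace. By (\ref{wildorbit}) it misses $W^\perp\setminus W$, so $W'\cap W^\perp\subset W$, and hence $W'^\perp+W\supset W^\perp$. Thus $W'^\perp$ meets $W^\perp\setminus W$, and it contains $W$ by (\ref{wildorbit}). It follows that $W'\subset W^\perp$, and so $W'=W$.

Let $\Sigma\supset\Pi$ be a Sylow $2$-subgroup of the image of $G_s$ on $V$. It preserves a complete flag. By the claim, $\Sigma$ and its normalizer preserve $W$. Choose a nonzero $w\in W$ fixed by $\Sigma$. Its orbit is stable, so some $g\in\sigma G_s$ fixes $w$. By Sylow's theorem in the stabilizer of $w$, we may assume that $g$ normalizes $\Sigma$, so that $gW=W$.

The parity of the dimension of the fixed space is the Dickson invariant of the orthogonal group \cite[Chap. 11]{Taylor}. It is a homomorphism. On the stabilizer of $W$ it equals the Dickson invariant of the induced map on $W^\perp/W$, since the kernel of that action is connected as an algebraic group. By (\ref{one}), $g$ therefore fixes a nonzero class $y+W$ in $W^\perp/W$. By (\ref{wildorbit}), $pgy=y$ for some $p\in\Pi$. Then $pg$ fixes both $y$ and $w$, contrary to (\ref{one}).
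\end{proof}

\subsection{The value of $b$}
We return to an absolute value with $|y|>1$. Call $x\in K$ \emph{good} if the residue of $x/y$ generates the field $\gf_Q$ over $\gf_2$.

\begin{lemma}\label{good}
If $x$ is good, then $x+K^<\subset G_yx$.
\end{lemma}
\begin{proof}
Let $s\in K^*\setminus S$. Since $W=0$, the inequality $|s|<1$ would force $|y|=|s|^{-1/d}$. So $|s|\ge1$. We first show that Lemma \ref{disc} applies with $\Lambda$ inside a proper subfield $\Lambda'$ of $\gf_Q$ which depends only on $s+S$.

If $|s|>1$, this follows from Lemma \ref{long}, as $m=k-j_0<k$. If $|s|=1$, let $s_0$ be its residue and take $R=R'=1$. We have $C_k^*(s_0)=0$ because $|y|>1$. By (\ref{reduced}), $C_{t_0}^*(s_0)\ne0$ for some $t_0<k$. For $\lambda\in\Lambda$, the terms of $g_\lambda$ whose exponents have binary weight two form an element of $\wp(\cT)$. Their sum is $\lambda\eta E(s,\eta)$, and its reduction is congruent modulo the image of $\wp$ to
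\[\sum_t(\lambda+\lambda^{2^t})C_t^*(s_0)\eta^{2^t+1}.\]
The exponents are odd, so this polynomial must vanish. Hence $\lambda\in\gf_{2^{t_0}}$, as required.

Now let $\phi$ be the indicator function of a $G_y$-orbit in $K$. Its Fourier transform $\widehat\phi$ is an invariant function on $K^*$. By Lemma \ref{disc}(ii), on each coset $s+S\ne S$ it is periodic under the annihilator of $\Lambda'$ in $S$. For good $x$, such a coset therefore contributes zero to
\[\phi(x)=2^{-a}\sum_{s\in K^*}\widehat\phi(s)(-1)^{h(s,x,y)}.\]
Only $S$ contributes, so $\phi(x)$ depends only on $x+K^<$.
\end{proof}

\begin{theorem}\label{bzero}
If $f$ is reduced, then $b=0$.
\end{theorem}
\begin{proof}
If $k=1$, then $f=C_1(x^3)$ by Theorem \ref{rk}, and $C_1$ has degree one. Let $k\ge2$ and suppose that $b>0$. Then $b\ge2$ by Lemma \ref{basic}(i).

Let $X$ be the union of the orbits meeting $K^<\setminus\{0\}$, and let $X'=K\setminus(X\cup\{0\})$. The set $X'$ is the set of roots of a factor of $B(x,y)/(xy)$ in $\gb[x,y]$. The value of this factor at $x=0$ has degree at most $2^{j_0}-1$ in $y$. All its roots have absolute value $|y|$, so
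\[|X'|\le2^{j_0}-1<Q.\]
If $k\ge3$, at least three quarters of $K$ is good and $Q\le2^{a-2}$. If $k=2$, half of $K$ is good, and $X'$ contains no good element, by Lemma \ref{good} and $|X'|<2^b$. In both cases $X$ contains at least $2^{a-1}>|X|/2$ good elements. Hence there is a nonzero $w\in K^<$ such that more than half of $G_yw$ is good.

An isometry in $\sigma G_y$ preserves the good elements. So $gw$ is good for more than half of all $g\in\sigma G_y$, and the same holds for $g^{-1}w$. Choose $g$ for which both are good. Lemma \ref{good} gives
\[gw+w\in G_ygw,\qquad g^{-1}w+w\in G_yg^{-1}w.\]
Applying $g$ to the second relation, we get $w+gw\in G_yw$. Hence $gw\in G_yw$, and the orbit of $w$ is stable. As $w\ne0,y$, this contradicts (\ref{star}).
\end{proof}

We can now state the main result.

\begin{theorem}\label{main}
Let $d=2^a+2^b$ with $a>b\ge0$, and put $k=a-b$. There is a constant $n_0(d)$ such that the following holds for $n\ge n_0(d)$. A polynomial $f\in\gf_{2^n}[x]$ of degree $d$ is APN over $\gf_{2^n}$ if and only if $\gcd(k,n)=1$ and
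\begin{equation}\label{form}
f(x)=L_1\big(L_2(x)^{2^k+1}\big)+L_3(x),
\end{equation}
where $L_1,L_2\in\gf_{2^n}[x]$ are additive polynomials which permute $\gf_{2^n}$ and $L_3\in\gf_{2^n}[x]$ is affine.
\end{theorem}
\begin{proof}
The conditions are sufficient, since they make $f$ EA-equivalent to an APN Gold function. Conversely, let $f$ be APN. It is quadratic by Theorem \ref{quadratic}. Removing additive factors leads to a reduced APN polynomial with the same $k$. By Theorem \ref{bzero} and Lemma \ref{gold}, that polynomial is a constant multiple of $x^{Q+1}$. This gives (\ref{form}) with $L_2$ a permutation, and $\gcd(k,n)=1$ by Lemma \ref{basic}.

Suppose that $L_1(c)=0$ for some $c\in\gf^*$. The curve $x^Qy+xy^Q=c$ has a smooth projective closure, so it is absolutely irreducible and has a point over $\gf$. Applying $L_2^{-1}$ to its coordinates gives a zero of $\Phi$ with $xy(x+y)\ne0$, a contradiction. Hence $L_1$ permutes $\gf$.
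\end{proof}

\begin{corollary}
The conjecture of Aubry, McGuire and Rodier holds in every degree $2^a+2^b$ with $a>b\ge0$. An exceptional APN polynomial of this degree is EA-equivalent to $x^{2^{a-b}+1}$ over all but finitely many of the fields over which it is APN.
\end{corollary}

After its affine terms are removed, a quadratic APN polynomial over a large field has degree of the form $2^a+2^b$. This gives the following.

\begin{corollary}
For every $D$ there is $n_1(D)$ such that, for $n\ge n_1(D)$, every quadratic APN polynomial of degree at most $D$ over $\gf_{2^n}$ is EA-equivalent to a Gold function. In particular, the conjecture holds for all quadratic polynomials.
\end{corollary}

\begin{example}
Let $d=48$, so that $k=1$ and $b=4$, and let $c\in\gf_{2^n}^*$. If $c$ is not a fifteenth power, then $x^{48}+cx^3$ is APN, with $L_1=x^{16}+cx$. If $7\nmid n$, then $(x^8+x^2+x)^6$ is APN, with $L_1=x^2$ and $L_2=x^8+x^2+x$. On the other hand, for large $n$ no polynomial of degree $48$ in which $x^{15}$ occurs is APN, whatever its other coefficients are.
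\end{example}

\section{Concluding remarks}\label{sec5}
We have determined all APN polynomials of degree $2^a+2^b$ over sufficiently large binary fields. This proves the exceptional APN conjecture in these degrees, and in particular for the whole class of quadratic polynomials. The proof converts the number of solutions to (\ref{system}) into a statement about the components of the curve $E(s,y)=0$, and then uses the fact that these components are locally separated by few quadratic functions. The constant $n_0(d)$ comes only from the Lang--Weil and Chebotarev estimates, and we have not computed it. Degrees that are not of the form $2^a+2^b$, including the Kasami--Welch degrees, are not treated here.

\end{document}
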